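\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ell}[1]{\mathrm{L}^{#1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\mk}{\mathrm{m}}
\DeclareMathOperator*{\Avg}{\mathbb{E}}

\title[Multiple recurrence in von Neumann dynamical systems]{A Convergence Theorem for
von Neumann Dynamical Systems and the Failure of the Noncommutative Szemer\'edi Theorem}
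\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L55, 37A30; Secondary 05D10, 20F65.}

\begin{document}

\begin{abstract}
The theorems of Szemer\'edi and van der Waerden are shown to fail in finite von Neumann
algebras, even if one only asks for a nonzero product. There are a number $k$, a mixing
automorphism $\alpha$ and a projection $p$ of trace $1/2$ such that
$q\,\alpha^n(q)\cdots\alpha^{(k-1)n}(q)=0$ for all $n\neq0$ and for both $q=p$ and $q=1-p$.

In addition, the two cases left open in the work of Austin, Eisner and Tao are settled.
Three-term averages converge in every tracial system, ergodic or not, and four-term
recurrence fails in some mixing systems.

The positive result comes from the Furstenberg--Zimmer dichotomy for modules over a
noncommutative base. The negative results come from groups acting on nonpositively curved
complexes.
\end{abstract}

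\maketitle
\tableofcontents

\section*{Introduction}

Furstenberg \cite{Fur} derived Szemer\'edi's theorem from a multiple recurrence theorem:
on a probability space with a measure-preserving transformation $T$, every bounded
$f\ge0$ with $f\ne0$ satisfies
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\int f\cdot T^nf\cdots T^{(k-1)n}f>0 .
\]
The structure theory behind this result rests on a dichotomy between discrete spectrum
and weak mixing relative to a factor. Edeko, Haase and Kreidler \cite{EHK} showed that the
dichotomy is a theorem about Hilbert modules, in which neither points nor separability play
a role. It also has a counterpart for modules over finite von Neumann algebras
\cite{Pop,AET,JS}. So the tool survives the passage to noncommutative algebras. This paper
is about the theorems for which the tool was made.

\medskip
A \emph{system} $(M,\tau,\alpha)$ consists of a von Neumann algebra $M$, a faithful normal
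tracial state $\tau$ and a $\tau$-preserving automorphism $\alpha$. For $k\ge2$, $a\in M$
and $n\in\Z$ put
\[
P_n(a):=a\,\alpha^n(a)\,\alpha^{2n}(a)\cdots\alpha^{(k-1)n}(a).
\]
Consider the following properties, all of which hold if $M$ is commutative.
\begin{itemize}
\item[(C)] The averages $\frac1N\sum_{n=1}^N\alpha^n(a_1)\cdots\alpha^{(k-1)n}(a_{k-1})$
converge in $\Ell2(M)$ for all $a_1,\dots,a_{k-1}\in M$.
\item[(R)] For each nonzero $a\ge0$ one has $\operatorname{Re}\tau(P_n(a))>0$ for a set of
$n\in\N$ of positive density.
\item[(N)] For each nonzero projection $p$ there is $n\neq0$ with $P_n(p)\neq0$.
\end{itemize}
Their study goes back to Niculescu, Str\"oh and Zsid\'o \cite{NSZ}; see also \cite{BDS}.
Austin, Eisner and Tao \cite{AET} proved that (C) and (R) hold for all $k$ in asymptotically
abelian systems and for $k=3$ in ergodic systems. They also showed that (C) can fail for
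$k\ge4$, and that (R) can fail for odd $k\ge5$ and, without ergodicity, for $k=3$. They left
two cases open: (C) for non-ergodic systems with $k=3$, and (R) for ergodic systems with
$k=4$. Our first two results decide these cases.

\begin{thmA}
Let $\alpha$ and $\beta$ be commuting trace-preserving actions of an amenable group $G$ on
$(M,\tau)$, and let $b,c\in M$. Then
\[
\frac1{|\Phi_i|}\sum_{t\in\Phi_i}\alpha_t(b)\,\alpha_t\beta_t(c)
\]
converges in $\Ell2(M)$ along every right F{\o}lner net $(\Phi_i)_i$, and the limit does not
depend on the net. In particular, {\rm(C)} holds for $k=3$ in every system.
\end{thmA}

\begin{thmB}
For each $k\ge4$ there is a mixing system with the following property. For every
$s\in[-1,1]$ there is a positive invertible element $a$ with $\tau(a)=1$ and
$\tau(P_n(a))=s$ for all $n\ne0$.
\end{thmB}

Taking $s=0$ shows that it does not help to replace $\operatorname{Re}\tau(P_n(a))$ by
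$|\tau(P_n(a))|$, as is done in \cite{NSZ,BDS}.

\medskip
One may object that $\tau(P_n(a))$ is the wrong quantity, since a product of positive
operators has no reason to have positive trace. Property (N) is not open to this objection.
If $p$ is measured successively at the times $0,n,\dots,(k-1)n$, then the probability of
$k$ positive answers is $\|P_n(p)\|_2^2$. Thus (N) says that arithmetic progressions can be
observed. It follows from the positivity of any of the quantities above, and for commutative
$M$ it is equivalent to Szemer\'edi's theorem. The main result of the paper is that (N) is
false, and that even its analogue for partitions is false.

\begin{thmC}\mbox{}
\begin{enumerate}
\item[(i)] Let $k=2^{40}$. There are a mixing system $(M,\tau,\alpha)$ and a projection
$p\in M$ with $\tau(p)=1/2$ such that
\[
P_n(p)=0\quad\text{and}\quad P_n(1-p)=0\qquad\text{for all }n\neq0 .
\]
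\item[(ii)] There are a mixing trace-preserving action $\alpha$ of $\Z^2$ on some
$(M,\tau)$, a projection $p$ with $\tau(p)=1/2$ and vectors $v_1,\dots,v_{64}\in\Z^2$ with
the following property. For $q\in\{p,1-p\}$ and $n\geq1$, the product of the projections
$\alpha_{nv_1}(q),\dots,\alpha_{nv_{64}}(q)$ vanishes, in whichever order it is taken.
\end{enumerate}
\end{thmC}

Hence no noncommutative structure theorem can lead to a Szemer\'edi theorem for these
products in general systems. By (ii), the multidimensional theorem cannot be rescued by
reordering the factors either.

Theorems A, B and C are proved in Parts I, II and III, respectively. The parts can be read
independently, and each closes with notes on the origin of its ingredients.

\subsection*{Key Concepts}
Theorem A depends on one estimate. If $H\subseteq\Ell2(M)$ is a module of finite dimension
over a subalgebra $N$, then multiplication is a bounded map from $\Ell2(M)\otimes_NH$ to
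$\Ell1(M)$. This turns the discrete spectrum part of the average into an ordinary ergodic
average.

For Theorem B we first produce correlations that are close to $1$ but not real. A tensor
power then rotates them onto the negative axis.

For Theorem C, write $p=(1+s)/2$ with a self-adjoint unitary $s$. If eight commuting
translates of $s$ have product $-1$, then the corresponding translates of $p$ have product
$0$, and so do those of $1-p$. We cannot impose such relations outright: once all translates
commute, van der Waerden's theorem applies. We therefore take $64$ translates, called a
\emph{block}, and let a central variable of the block decide \emph{which} eight of them
commute and have product $-1$. No two translates commute unconditionally, and the group of a
block has no short relations. Blocks that pairwise share at most one point can then be glued
without collapse, because the resulting complex of groups is nonpositively curved. It remains
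to place such blocks inside all long progressions.

\subsection*{Related Approaches and Open Questions}
The closest earlier work is \cite{AET}. The counterexamples to recurrence given there
concern the sign of $\tau(P_n(a))$, and we know of no earlier counterexample to (N).

We have not tried to optimize $k$ in Theorem C, and we do not know the least $k$ for which
(N) fails. For ergodic systems it is at least $4$, by \cite{AET}. We also leave open whether
(N) holds for $k=3$ without ergodicity, and whether it holds for all $k$ in the hyperfinite
$\mathrm{II}_1$ factor.

\subsection*{Notation and Terminology}
We write $\N=\{1,2,\dots\}$, and $\Avg_{t\in\Phi}$ is the average over a finite set $\Phi$.
The spaces $\Ell1(M)$ and $\Ell2(M)$ are formed with respect to $\tau$, and
$\langle x,y\rangle=\tau(y^*x)$. An action $\alpha$ of $\Z^d$ is \emph{ergodic} if only
scalars are fixed, and \emph{mixing} if $\tau(x\,\alpha_v(y))\to\tau(x)\tau(y)$ as
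$v\to\infty$ for all $x,y\in M$. Mixing implies ergodicity and passes to tensor powers. A net
$(\Phi_i)_i$ of nonempty finite subsets of $G$ is a \emph{right F{\o}lner net} if
$|\Phi_is\,\triangle\,\Phi_i|/|\Phi_i|\to0$ for all $s\in G$. The \emph{girth} of a graph is
the least number of edges in a cycle.

\part{Convergence for Three Terms}

We first establish the dichotomy in the form that we need. Then we treat its two halves
separately.

\section{Modules of Finite Dimension}

\subsection{The Basic Construction}
Let $N\subseteq M$ be a von Neumann subalgebra and $E\colon M\to N$ the trace-preserving
conditional expectation. It extends to a contraction on $\Ell1(M)$ and on $\Ell2(M)$. Let
$\calC$ be the algebra of bounded operators on $\Ell2(M)$ that commute with left
multiplication by $N$. For $y\in M$ define $\Theta_y\in\calC$ by $\Theta_yx:=E(xy^*)y$. Then
$0\le\Theta_y\le\|y\|^2$ and
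\begin{equation}\label{eq:theta}
\langle\Theta_yx,x\rangle=\|E(xy^*)\|_2^2\qquad(x\in\Ell2(M)).
\end{equation}
We use two standard facts, see \cite[Chap.~8 and 9]{AP}.
\begin{enumerate}
\item[(a)] There is a faithful normal semifinite trace $\Tr$ on $\calC$ with
$\Tr(T\Theta_y)=\langle Ty,y\rangle$ for $T\in\calC$ and $y\in M$. A trace-preserving
automorphism $\gamma$ of $M$ with $\gamma(N)=N$ acts on $\calC$ by conjugation. This action
preserves $\Tr$ and maps $\Theta_y$ to $\Theta_{\gamma(y)}$.
\item[(b)] The \emph{dimension} $\dim H$ of a closed left $N$-submodule
$H\subseteq\Ell2(M)$ is the trace of the projection onto $H$. There is a family
$(\xi_j)_j$ in $H$ such that the submodules $N\xi_j$ span a dense subspace of $H$ and
$E(\xi_j\xi_l^*)=\delta_{jl}e_j$ with projections $e_j\in N$. Moreover,
$\sum_j\|\xi_j\|_2^2=\dim H$.
\end{enumerate}

\subsection{The Dichotomy}
Let $\gamma$ be a trace-preserving action of a group $G$ on $M$ that leaves $N$ invariant.
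Let $\calE\subseteq\Ell2(M)$ be the closed linear span of all $\gamma$-invariant closed left
$N$-submodules of finite dimension.

\begin{lemma}\label{lem:dich}
Let $c\in\Ell2(M)$ be orthogonal to $\calE$ and let $\veps>0$. Then there is a finitely
supported probability measure $\pi$ on $G$ with
\[
\sum_{s,t\in G}\pi(s)\pi(t)\,\bigl\|E\bigl(\gamma_s(c)\gamma_t(c)^*\bigr)\bigr\|_1<\veps .
\]
\end{lemma}

\begin{proof}
We may suppose $\|c\|_2\le1$. Choose $y\in M$ with $\|c-y\|_2<\veps/2$. The closed convex
hull of $\{\Theta_{\gamma_t(y)}\mid t\in G\}$ in the Hilbert space $\Ell2(\calC,\Tr)$ has a
unique element $\Theta$ of least norm. It is invariant, and $0\le\Theta\le\|y\|^2$. For
$\delta>0$ the spectral projection of $\Theta$ for $(\delta,\infty)$ has finite trace and
commutes with $\gamma$, so its range lies in $\calE$. Since $\calE^\perp$ is invariant, we
obtain $\Theta\gamma_s(c)=0$ for all $s\in G$.

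Choose finitely supported probability measures $\pi_j$ such that
\[
T_j:=\sum_t\pi_j(t)\Theta_{\gamma_t(y)}-\Theta\to0\quad\text{in }\Ell2(\calC,\Tr).
\]
For $x\in M$, fact (a) gives
\[
\sup_s|\langle T_j\gamma_s(x),\gamma_s(x)\rangle|
\le\|T_j\|_{\Ell2(\calC,\Tr)}\,\|\Theta_x\|_{\Ell2(\calC,\Tr)}\to0 .
\]
As $\|T_j\|\le\|y\|^2$, the left-hand side tends to $0$ for every $x\in\Ell2(M)$. Taking
$x=c$ and using \eqref{eq:theta}, we find
\[
\sup_s\sum_t\pi_j(t)\bigl\|E\bigl(\gamma_s(c)\gamma_t(y)^*\bigr)\bigr\|_2^2\to0 .
\]
Finally,
$\|E(\gamma_s(c)\gamma_t(c)^*)\|_1\le\|E(\gamma_s(c)\gamma_t(y)^*)\|_2+\veps/2$. Hence
$\pi=\pi_j$ has the required property for large $j$.
\end{proof}

\section{The Convergence Theorem}

Let $\alpha$, $\beta$ and $(\Phi_i)_i$ be as in Theorem A. Put $\gamma_t:=\alpha_t\beta_t$
and let $N$ be the fixed algebra of $\beta$. Then $\gamma$ is an action, $N$ is invariant
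under $\alpha$ and $\gamma$, and these two actions agree on $N$. Fix $b\in M$ and write
\[
A_i(c):=\Avg_{t\in\Phi_i}\alpha_t(b)\gamma_t(c)\qquad(c\in\Ell2(M)).
\]

\begin{proposition}\label{prop:wm}
If $c\perp\calE$, then $\|A_i(c)\|_2\to0$.
\end{proposition}

\begin{proof}
Put $x_t:=\alpha_t(b)\gamma_t(c)$. Since $\tau$ is a trace and is preserved by $\alpha$,
\[
\langle x_{ts},x_{ts'}\rangle
=\tau\Bigl(\alpha_{s'}(b)^*\alpha_s(b)\;\beta_t\bigl(\gamma_s(c)\gamma_{s'}(c)^*\bigr)\Bigr).
\]
By the mean ergodic theorem, $\Avg_{t\in\Phi_i}\beta_t\to E$ strongly on $\Ell2(M)$, and
hence on $\Ell1(M)$. For a finitely supported probability measure $\pi$, the F{\o}lner
property and convexity now give
\begin{align*}
\limsup_i\|A_i(c)\|_2^2
&\le\limsup_i\Avg_{t\in\Phi_i}\Bigl\|\sum_s\pi(s)x_{ts}\Bigr\|_2^2\\
&\le\|b\|^2\sum_{s,s'}\pi(s)\pi(s')\bigl\|E\bigl(\gamma_s(c)\gamma_{s'}(c)^*\bigr)\bigr\|_1 .
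\end{align*}
By Lemma \ref{lem:dich}, the right-hand side can be made arbitrarily small.
\end{proof}

\begin{proposition}\label{prop:ds}
Let $H$ be a $\gamma$-invariant closed left $N$-submodule of finite dimension and let
$c\in H$. Then $A_i(c)$ converges in $\Ell1(M)$ to a limit that does not depend on the
F{\o}lner net.
\end{proposition}

\begin{proof}
Let $K=\Ell2(M)\otimes_NH$ be the Hausdorff completion of the algebraic tensor product of
$M$ and $H$ with respect to
\[
\langle x\otimes\eta,\,x'\otimes\eta'\rangle:=\langle E(x'^*x)\eta,\eta'\rangle .
\]
The expectation $E$ commutes with $\alpha$, and $\alpha=\gamma$ on $N$. Therefore
$U_t(x\otimes\eta):=\alpha_t(x)\otimes\gamma_t(\eta)$ defines a unitary representation of $G$
on $K$.

Take $(\xi_j)_j$ as in fact (b). The finite sums $\zeta=\sum_jx_j\otimes\xi_j$ with
$x_j\in Me_j$ are dense in $K$, and $\|\zeta\|^2=\sum_j\|x_j\|_2^2$. Consequently,
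\[
\Bigl\|\sum_jx_j\xi_j\Bigr\|_1\le\sum_j\|x_j\|_2\|\xi_j\|_2\le\sqrt{\dim H}\;\|\zeta\| .
\]
We obtain a bounded operator $m\colon K\to\Ell1(M)$. By continuity in $\eta$, it satisfies
$m(x\otimes\eta)=x\eta$ for all $x\in M$ and $\eta\in H$. If $Q$ is the projection onto the
fixed space of $U$, the mean ergodic theorem yields
\[
A_i(c)=m\Bigl(\Avg_{t\in\Phi_i}U_t(b\otimes c)\Bigr)\to m\bigl(Q(b\otimes c)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
We have $\|A_i(c)\|_1\le\|b\|\,\|c\|_2$. Hence the vectors $c\in\Ell2(M)$ for which $A_i(c)$
converges in $\Ell1(M)$, with a limit independent of the net, form a closed subspace. By
Propositions \ref{prop:wm} and \ref{prop:ds} it contains $\calE^\perp$ and $\calE$, so it is
all of $\Ell2(M)$. If $c\in M$, then the net $(A_i(c))_i$ is bounded in operator norm, and
the inequality $\|x\|_2^2\le\|x\|\,\|x\|_1$ gives convergence in $\Ell2(M)$. For the last
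assertion take $G=\Z$ and $\beta=\alpha$.
\end{proof}

\section*{Notes and Comments}

For commutative $M$, Theorem A is due to Conze and Lesigne \cite{CL} for $G=\Z$ and to
Bergelson, McCutcheon and Zhang \cite{BMZ} for countable amenable groups. Lemma
\ref{lem:dich} is a variant of Popa's characterization of relative weak mixing \cite{Pop};
compare \cite{AET,JS}. Its proof is the usual one by invariant Hilbert--Schmidt operators,
which over a commutative base is the content of \cite[Theorem A]{EHK}.

It was observed in \cite{AET} that the structured elements need not form an algebra. This
does no harm here, because Proposition \ref{prop:ds} uses only that $H$ is a module.

\part{Correlations with Four or More Terms}

Throughout this part, $k\ge4$ is fixed.

\section{A Group with Polygonal Relations}

Let $\Gamma$ be the group with generators $g_{j,m}$ ($0\le j<k$, $m\in\Z$) and relators
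\[
r_{m,n}:=g_{0,m}\,g_{1,m+n}\cdots g_{k-1,m+(k-1)n}\qquad(m\in\Z,\ n\in\N).
\]
The shift $g_{j,m}\mapsto g_{j,m+1}$ defines an automorphism $\alpha$ of $\Gamma$.

Consider the link of the vertex of the presentation complex. Each corner of a relator joins
the terminal end of one generator to the initial end of another, so the link is bipartite.
Two cyclically consecutive letters of a relator determine $m$ and $n$, so the link has no
multiple edges. Hence its girth is at least $4$.

\begin{lemma}\label{lem:words}
Let $w=g_{j_1,m_1}^{\pm1}\cdots g_{j_r,m_r}^{\pm1}$ with $1\le r\le k$ and
$m_1<\dots<m_r$. Then $w=1$ in $\Gamma$ if and only if $w$ is one of the words $r_{m,n}$.
\end{lemma}

\begin{proof}
Suppose $w=1$ and take a reduced van Kampen diagram for $w$, see \cite[Chap.~V]{LS}. No
generator occurs twice in $w$, so every edge lies on a face. Let $D$ be a disc component of
the diagram. It has $f\ge1$ faces and $r_0\le r$ boundary edges. As the diagram is reduced,
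the corners at an interior vertex form a closed path without backtracking in the link, so
there are at least four of them.

Let $r_1\le r_0$ be the number of boundary vertices of $D$ that carry exactly one corner.
Give every corner the angle $\pi/2$. Then each face has curvature $(4-k)\pi/2$, each of those
$r_1$ vertices has curvature $\pi/2$, and all other vertices have nonpositive curvature. The
combinatorial Gauss--Bonnet formula gives $4\le f(4-k)+r_1$, and hence $r_1\ge k$.

It follows that $r_1=r_0=r=k$. Any two consecutive boundary edges are then consecutive sides
of one face, so $D$ is a single face. Thus $w$ is a cyclic permutation of a relator or of its
inverse. Since the $m_l$ increase, $w$ is itself a relator. The converse is trivial.
\end{proof}

\begin{lemma}\label{lem:orbits}
Every $g\in\Gamma\setminus\{1\}$ has an infinite orbit under $\alpha$.
\end{lemma}

\begin{proof}
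Make each face a regular Euclidean $k$-gon with unit sides. Its angles are at least $\pi/2$,
so the universal cover of the presentation complex is CAT(0) by the link condition
\cite[Chap.~II.5]{BH}. The shift induces an isometry that fixes the base vertex $o$ and maps
$go$ to $\alpha(g)o$. Suppose $\alpha^n(g)=g\ne1$ with $n\neq0$. Then $\alpha^n$ fixes the
unique geodesic from $o$ to $go$, and hence a point of the link of $o$. But $\alpha^n$ maps no
vertex and no edge of the link to itself.
\end{proof}

\section{Tensor Powers}

\begin{proof}[Proof of Theorem B]
Let $M_0$ be the group von Neumann algebra of $\Gamma$ with its canonical trace $\tau$. By
Lemma \ref{lem:orbits}, the automorphism of $M_0$ induced by $\alpha$ is mixing. Choose an
integer $R\geq3$ so large that $\veps:=\tan(\pi/R)^{1/k}<1/(2k)$, and let
$\zeta:=\mathrm{e}^{\mathrm{i}\pi/(2k)}$. The element
\[
a_0:=1+\veps\sum_{j=0}^{k-1}\bigl(\zeta\,g_{j,0}+\overline\zeta\,g_{j,0}^{-1}\bigr)
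\]
is positive and invertible. Let $n\ge1$ and $I\subseteq\{0,\dots,k-1\}$, and take products in
increasing order. By Lemma \ref{lem:words},
\[
\tau\Bigl(\prod_{j\in I}\alpha^{jn}(a_0)\Bigr)=
\begin{cases}1&\text{if }|I|<k,\\
1+\veps^k\zeta^k=1+\mathrm{i}\tan(\pi/R)&\text{if }|I|=k.\end{cases}
\]

Pass to the $R$-th tensor power of the system, which is again mixing, and put
$b:=a_0^{\otimes R}$. The corresponding traces for $b$ are $1$ if $|I|<k$ and
\[
c:=\bigl(1+\mathrm{i}\tan(\pi/R)\bigr)^R=-\cos(\pi/R)^{-R}\le-1
\]
if $|I|=k$. For $t\in[0,1]$ the element $a:=(1-t)+tb$ is positive and invertible, and it has
trace $1$. Expanding the product gives
\[
\tau(P_n(a))=1+t^k(c-1)\qquad(n\ge1).
\]
This takes every value in $[-1,1]$ as $t$ varies. For $n<0$ the element $P_n(a)$ is a shift of
$P_{-n}(a)^*$, and so it has the same real trace.
\end{proof}

\section*{Notes and Comments}

The idea of imposing one square relation for each progression is taken from \cite{AET},
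where it is used to disprove convergence for $k\ge4$. By itself it changes $\tau(P_n(a))$
only slightly. What is added here is the imaginary phase and its amplification by tensor
powers.

\part{The Failure of the Szemer\'edi and van der Waerden Theorems}

We construct the group of a single block, glue such groups along a hypergraph, and then find
a suitable random hypergraph on $\Z$.

\section{The Group of a Block}

Let $Z$ be an elementary abelian group of order $16$, written multiplicatively, and fix
$J\in Z\setminus\{1\}$. There are eight characters $\chi$ of $Z$ with $\chi(J)=-1$. Each has a
kernel of order $8$ that does not contain $J$. Let $\Lambda$ be the set of the $64$ pairs
$(\chi,x)$ with $\chi(J)=-1$ and $x\in\ker\chi$.

For two distinct such characters fix an element
$c_{\chi,\chi'}=c_{\chi',\chi}\neq1$ of $\ker\chi\cap\ker\chi'$, a group of order $4$. Define a
symmetric map $\kappa\colon\Lambda\times\Lambda\to Z$ by
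\[
\kappa\bigl((\chi,x),(\chi',y)\bigr):=
\begin{cases}xy&\text{if }\chi=\chi',\\ c_{\chi,\chi'}&\text{if }\chi\ne\chi'.\end{cases}
\]
Then $\kappa(a,a)=1$, while $\kappa(a,b)\notin\{1,J\}$ for $a\ne b$. Moreover,
\begin{equation}\label{eq:kernel}
\kappa\bigl((\chi,x),b\bigr)\in\ker\chi\qquad\text{for all }(\chi,x),b\in\Lambda .
\end{equation}

Order $\Lambda$ linearly. Let $\widetilde L$ be the central extension of $\F_2^\Lambda$ by $Z$
given by the bilinear cocycle $(t,t')\mapsto\prod_{a>b}\kappa(a,b)^{t_at'_b}$. It is generated
by $Z$ and by elements $s_a$ ($a\in\Lambda$) that lift the standard basis and satisfy
\[
s_a^2=1,\qquad s_as_b=\kappa(a,b)\,s_bs_a .
\]

Put $u_\chi:=\prod_{x\in\ker\chi}s_{(\chi,x)}$. We use that the product of all elements of
$\ker\chi$ is $1$. The commutator of $u_\chi$ with $s_{(\chi',y)}$ is $c_{\chi,\chi'}^8=1$ if
$\chi'\ne\chi$, and it is $\prod_xxy=1$ if $\chi'=\chi$. Furthermore,
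\[
u_\chi^2=\prod_{x<y}xy=\prod_xx^7=1 .
\]
Thus the eight elements $Ju_\chi$ are central involutions. Their images in $\F_2^\Lambda$ have
disjoint supports of size $8$, so they generate a subgroup that meets $Z$ trivially. Let $L$ be
the quotient of $\widetilde L$ by this subgroup. Then $Z$ is a central subgroup of $L$, and
$u_\chi=J$ in $L$ for all eight characters $\chi$.

\begin{lemma}\label{lem:block}\mbox{}
\begin{enumerate}
\item[(i)] If $1\le r\le5$ and $a_l\ne a_{l+1}$ for $1\le l<r$, then
$s_{a_1}\cdots s_{a_r}\notin\{1,J\}$ in $L$.
\item[(ii)] Let $\rho$ be a unitary representation of $L$ with $\rho(J)=-1$, let
$\sigma\in\{\pm1\}$, and put $q_a:=\frac12(1+\sigma\rho(s_a))$. Then every product of the
projections $q_a$ in which each $a\in\Lambda$ occurs is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that the word lies in $Z$. Then its image in $\F_2^\Lambda$ is a sum of images of
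some of the $u_\chi$. Nonzero sums of this kind have at least $8$ nonzero coordinates, so every
letter occurs an even number of times. The word must therefore be $s_as_bs_as_b$ with $a\ne b$.
This equals $\kappa(a,b)$, which is neither $1$ nor $J$.

(ii) After decomposing $\rho$, we may suppose that $Z$ acts by a character $\chi$, and then
$\chi(J)=-1$. By \eqref{eq:kernel}, the eight operators $\rho(s_{(\chi,x)})$ commute with all of
$\rho(L)$. Their product is $\rho(J)=-1$, whereas $\sigma^8=1$. Hence
$\prod_xq_{(\chi,x)}=0$. These eight factors are central, so they can be collected in any
product that contains them.
\end{proof}

\section{Gluing Blocks}

\subsection{A Complex of Groups}
Let $V$ be a countable set. A \emph{block} is an injective map $B\colon\Lambda\to V$, and we
write $v\in B$ if $v$ lies in its range. A family $\calH$ of blocks is \emph{linear} if any two
distinct members have at most one point in common. Its \emph{incidence graph} has vertex set
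$V\sqcup\calH$ and an edge between $v$ and $B$ whenever $v\in B$. Linearity means that this
graph has girth at least $6$.

Let $\Gamma_\calH$ be the group generated by a central involution $J$, by involutions $s_v$
($v\in V$) and by a copy $L_B$ of $L$ for each $B\in\calH$. Here the element $J$ of $L_B$ is
identified with $J$, and the element $s_a$ of $L_B$ is identified with $s_{B(a)}$. We have to
show that this presentation does not collapse.

We use the developability theorem for nonpositively curved complexes of groups
\cite[Theorems II.12.28 and III.$\mathcal C$.4.17]{BH} in the following form.

\begin{theorem}\label{thm:BH}
Let $Y$ be the geometric realization of a poset. Suppose that $Y$ is simply connected, has
dimension at most $2$, and is piecewise Euclidean with finitely many isometry types of
simplices. Let groups $G_\sigma$ be attached to the vertices of $Y$, with compatible injections
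$G_\sigma\to G_{\sigma'}$ for $\sigma<\sigma'$. Suppose that no link of a vertex in a local
development contains a cycle of angular length less than $2\pi$.

Then each $G_\sigma$ injects into the direct limit $\Gamma$ of these groups. Moreover, $\Gamma$
acts by isometries on a CAT(0) complex, the development, with strict fundamental domain $Y$ and
vertex stabilizers $G_\sigma$.
\end{theorem}

\begin{proposition}\label{prop:glue}
Let $\calH$ be linear. Then $J\ne1$ and $s_v\notin\{1,J\}$ in $\Gamma_\calH$ for all $v\in V$.
The group $\Gamma_\calH$ acts on a CAT(0) complex $D_\calH$ with a vertex $o$ whose stabilizer is
$\{1,J\}$ and whose link is the incidence graph. The construction is natural under bijections
of $V$.
\end{proposition}

\begin{proof}
Consider the poset $\{o\}\sqcup V\sqcup\calH$ in which $o$ is the least element and $v<B$ if
$v\in B$. Its realization $Y$ is the cone over the incidence graph, so it is contractible. Attach
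the groups
\[
G_o:=\{1,J\},\qquad G_v:=\langle J,s_v\rangle\cong(\Z/2)^2,\qquad G_B:=L_B .
\]
The natural maps between them are injective by Lemma \ref{lem:block}(i), and their direct limit
is $\Gamma_\calH$. Give each triangle $(o,v,B)$ the angles $\pi/3$ at $o$, $\pi/2$ at $v$ and
$\pi/6$ at $B$, and give each edge $(o,v)$ length $1$. The links in the local developments are as
follows.
\begin{itemize}
\item At $o$ the link is the incidence graph. Its girth is at least $6$, and its edges have
length $\pi/3$.
\item At $v$ it is the complete bipartite graph on $G_v/G_o$ and $\{B\mid v\in B\}$. Its girth
is at least $4$, and its edges have length $\pi/2$.
\item At $B$ its vertices are the cosets in $L_B$ of $G_o$ and of the groups $G_v$ with $v\in B$,
and edges are given by inclusion. A cycle with $2r$ edges yields a word
$s_{a_1}\cdots s_{a_r}\in\{1,J\}$ with $a_l\neq a_{l+1}$. By Lemma \ref{lem:block}(i) the girth
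is at least $12$, and the edges have length $\pi/6$.
\end{itemize}
In each case all cycles have length at least $2\pi$, so Theorem \ref{thm:BH} applies.
\end{proof}

\subsection{The Associated Trace}
Let $W$ be the free product of groups of order two with generators $s_v$ ($v\in V$). It maps to
$\Gamma_\calH$, and so it acts on $D_\calH$. For $w\in W$ put
\[
\tau_\calH(w):=\begin{cases}1&\text{if }w=1\text{ in }\Gamma_\calH,\\
-1&\text{if }w=J\text{ in }\Gamma_\calH,\\ 0&\text{otherwise.}\end{cases}
\]
Thus $\tau_\calH(w)\neq0$ if and only if $wo=o$. In the group algebra $\C W$ we consider the
projections $p_v:=\frac12(1+s_v)$.

\begin{corollary}\label{cor:trace}
If $\calH$ is linear, then $\tau_\calH$ extends to a tracial state on $\C W$ with
$\tau_\calH(p_v)=1/2$. Let $q_v=p_v$ for all $v$, or let $q_v=1-p_v$ for all $v$. Let
$x=x_1x_2x_3$, where $x_1,x_3\in\C W$ and $x_2$ is a product of the projections $q_v$, $v\in B$,
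in any order, for some $B\in\calH$. Then $\tau_\calH(x^*x)=0$.
\end{corollary}

\begin{proof}
Let $\rho$ be the regular representation of $\Gamma_\calH$ restricted to the subspace on which
$J$ acts as $-1$. The unit vector $\xi=(\delta_1-\delta_J)/\sqrt2$ lies in this subspace, and
$\tau_\calH(w)=\langle\rho(w)\xi,\xi\rangle$. Hence $\tau_\calH$ is a state. It is tracial because
$J$ is central. We have $\tau_\calH(s_v)=0$ by Proposition \ref{prop:glue}, and $\rho(x_2)=0$ by
Lemma \ref{lem:block}(ii) applied to $L_B$.
\end{proof}

The GNS construction turns a tracial state on $\C W$ into a von Neumann algebra with a faithful
normal tracial state. An automorphism of $W$ that preserves the state extends to this algebra.
From now on we identify $\Lambda$ with $\{1,\dots,64\}$.

\begin{proof}[Proof of Theorem C(ii)]
Let $V=\Z^2$ and $v_j:=(2^j,4^j)$. Let $\calH$ consist of the blocks $j\mapsto x+nv_j$ with
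$x\in\Z^2$ and $n\in\N$. The slope of $v_j-v_l$ is $2^j+2^l$, and this number determines
$\{j,l\}$. Since $n>0$, two points of a block therefore determine their indices, then $n$, and
then $x$. So $\calH$ is linear. It is also invariant under translations. Hence $\tau_\calH$
defines an algebra $(M,\tau)$ with an action $\alpha$ of $\Z^2$. By Corollary \ref{cor:trace},
the projection $p:=p_0$ has the asserted properties.

To prove mixing, let $w,w'\in W$. If $wo=o$, then $w$ is a scalar in $M$. Suppose $wo\ne o$. A
nonzero translation fixes no point of the incidence graph, so it moves the initial direction of
the geodesic from $o$ to $wo$. Hence the points $\alpha_v(w)o$ ($v\in\Z^2$) are distinct, and
$\tau(w'\alpha_v(w))\ne0$ for at most one $v$. Since $\tau(w)=0$, mixing follows by linearity and
density.
\end{proof}

\section{Blocks in All Long Progressions}

Arithmetic progressions in $\Z$ do not form a linear family. However, a sparse subfamily is
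enough. Put
\[
b:=64,\qquad R:=4b^6,\qquad k:=4R=2^{40}.
\]
In this section a \emph{block of step $n\in\N$} is a $b$-term progression in $\Z$ with difference
$n$, listed in increasing order. A \emph{slot of step $n$} is a progression
$\{x+jn\mid0\le j<k\}$.

\begin{proposition}\label{prop:family}
There are a Bernoulli shift $(\Omega,\mathbb P,S)$ and a measurable family $\calH(\omega)$ of
blocks such that the following hold almost surely.
\begin{enumerate}
\item[(i)] $\calH(S\omega)=\calH(\omega)+1$.
\item[(ii)] $\calH(\omega)$ is linear.
\item[(iii)] Every slot of step $n$ contains a block of step $n$ that belongs to $\calH(\omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give the slots independent labels, uniformly distributed in $[0,1]$. Let $\Omega$ be the space of
labelings, and let $S$ be induced by translating the slots by $1$. The \emph{candidates} of the
slot $\{x+jn\mid0\le j<k\}$ are the $R$ blocks of step $n$ that start at $x+jn$ with $R\le j<2R$.
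Each slot applies the following rule, where ``earlier'' means chosen by a slot with a smaller
label.

\begin{quote}
If the slot contains an earlier block of its own step, it chooses nothing. Otherwise it chooses
its leftmost candidate that has at most one point in common with each earlier block, provided
there is one.
\end{quote}

\emph{The rule is well defined.} If blocks of steps $n$ and $n'$ have two common points, then
\begin{equation}\label{eq:ratio}
in=i'n'\qquad\text{for some }1\le i,i'<b .
\end{equation}
Hence the decision of a slot depends only on the slots that meet it and whose steps satisfy
\eqref{eq:ratio}. There are at most $\Delta:=b^2k^2$ of these. The expected number of chains of
$r$ such dependencies that start at a given slot and have decreasing labels is at most
$\Delta^r/r!$. So almost surely every decision depends on only finitely many others. This defines
a measurable family $\calH(\omega)$ of chosen blocks, and it satisfies (i) and (ii).

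\emph{Chosen blocks are well separated.} Consider two chosen blocks of the same step $n$ in the
same residue class modulo $n$. The later one starts at a position in $[R,2R)$ of its slot. If the
starting points were at most $Rn$ apart, the earlier one would start at a position in $[0,3R)$. It
would then be contained in the slot, contrary to the rule. So the starting points are more than
$Rn$ apart.

\emph{A candidate is always available.} The candidates of a slot of step $n$ lie in one residue
class modulo $n$ and in an interval $I$ of length at most $2Rn$. We count the chosen blocks that
can have two points in common with one of them. By \eqref{eq:ratio} there are at most $b^2$
possible steps $n'$, and each satisfies $n\le bn'$. For each $n'$, the class modulo $n$ meets at
most $b$ classes modulo $n'$, because $in\equiv0\pmod{n'}$. In each of these classes, the chosen
blocks of step $n'$ that meet $I$ start in an interval of length at most
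$2Rn+bn'\le(2Rb+b)n'$. By separation there are at most $2b+2$ of them. Finally, one block meets at
most $b^2$ candidates. The number of excluded candidates is thus at most
\[
b^2\cdot b\cdot(2b+2)\cdot b^2\le3b^6<R .
\]
This proves (iii).
\end{proof}

\section{The Mixing System}

\subsection{Construction}
Take $V=\Z$ and let $\alpha$ be the automorphism $s_m\mapsto s_{m+1}$ of $W$. Abbreviate
$\tau_\omega:=\tau_{\calH(\omega)}$ and $D_\omega:=D_{\calH(\omega)}$. An equality in
$\Gamma_{\calH(\omega)}$ holds if and only if it follows from the relations of finitely many
blocks of $\calH(\omega)$. Hence $\tau_\omega(w)$ is measurable in $\omega$, and
\[
\tau:=\int_\Omega\tau_\omega\,\mathrm d\mathbb P(\omega)
\]
is a tracial state on $\C W$. By Proposition \ref{prop:family}(i) we have
$\tau_{S\omega}\circ\alpha=\tau_\omega$, so $\tau$ is invariant under $\alpha$. Let
$(M,\tau,\alpha)$ be the resulting system.

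\begin{proposition}\label{prop:mixing}
The system $(M,\tau,\alpha)$ is mixing.
\end{proposition}

\begin{proof}
Let $w\in W$ and suppose that $wo\ne o$ in $D_\omega$. The geodesic from $o$ to $wo$ leaves $o$ in
a direction that is a point of the incidence graph. Define an integer $\mk_\omega(w)$ as follows.
If the direction is a vertex $m\in\Z$, or an interior point of an edge from $m$ to a block, put
$\mk_\omega(w):=m$. If it is a vertex $B\in\calH(\omega)$, put $\mk_\omega(w):=\min B$. Naturality
of the construction gives
\begin{equation}\label{eq:marker}
\mk_\omega(\alpha^n(w))=\mk_{S^{-n}\omega}(w)+n .
\end{equation}

The function $\omega\mapsto\mk_\omega(w)$ is measurable on its domain. Indeed, the distance from a
given point of the fundamental domain to $wo$ is an infimum over countably many finite chains of
simplices. Each chain is described by finitely many blocks and group elements, and it occurs in
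$D_\omega$ for a measurable set of $\omega$. So these distances are measurable. The geodesic
leaves $o$ inside a given closed simplex at $o$ if and only if
$\min_y\bigl(d(o,y)+d(y,wo)\bigr)=d(o,wo)$, where $y$ ranges over the face opposite to $o$. These
countably many measurable conditions determine $\mk_\omega(w)$.

Now let $v,w\in W$. By the definition of $\tau_\omega$,
\begin{equation}\label{eq:mult}
\tau_\omega\bigl(v^{-1}\alpha^n(w)\bigr)=\tau_\omega(v^{-1})\,\tau_{S^{-n}\omega}(w)
\end{equation}
unless $vo=\alpha^n(w)o\ne o$. In that exceptional case, \eqref{eq:marker} gives
$\mk_\omega(v)-\mk_{S^{-n}\omega}(w)=n$, so one of the two terms has absolute value at least
$|n|/2$. Since $S$ preserves $\mathbb P$, the probability of this tends to $0$ as
$|n|\to\infty$. We integrate \eqref{eq:mult} and use that $S$ is mixing to obtain
\[
\tau\bigl(v^{-1}\alpha^n(w)\bigr)\to\tau(v^{-1})\tau(w)\qquad(|n|\to\infty).
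\]
The claim follows by linearity and density.
\end{proof}

\subsection{Vanishing of the Products}

\begin{proof}[Proof of Theorem C(i)]
Put $p:=p_0$, so that $\alpha^m(p)=p_m$ and $\tau(p)=1/2$. Let $q\in\{p,1-p\}$ and $n\ge1$. By
Proposition \ref{prop:family}(iii), almost surely the slot $\{0,n,\dots,(k-1)n\}$ contains a block
of step $n$ from $\calH(\omega)$. The points of this block correspond to $64$ consecutive factors
of $P_n(q)$. Corollary \ref{cor:trace} gives $\tau_\omega(P_n(q)^*P_n(q))=0$. Integrating over
$\omega$, we conclude that $P_n(q)=0$ in $M$. For $n<0$ the element $P_n(q)$ is a shift of
$P_{-n}(q)^*$, so it vanishes as well. The system is mixing by Proposition \ref{prop:mixing}.
\end{proof}

\section*{Notes and Comments}

Encoding parity constraints by involutions and a central sign $J$ is familiar from the
Mermin--Peres square \cite{Mer} and from the solution groups of Cleve, Liu and Slofstra
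\cite{CLS}. There, the variables in a constraint are required to commute. For the family of all
progressions this would make the algebra commutative. In the group $L$, commutation depends on the
central character, and this is what makes the links long enough. Theorem \ref{thm:BH} extends the
work of Gersten and Stallings on triangles of groups \cite{Sta}.

Corollary \ref{cor:trace} applies to every linear family. For example, the combinatorial lines in
$\{1,\dots,64\}^N$ form a linear family for every $N$. So the Hales--Jewett theorem, with $64$
letters and two colours, fails for projections in the same way and for every order of the factors.
In Theorem C(i), by contrast, the natural order of the factors is used, since the factors that
belong to a block have to be adjacent.

\end{document}
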